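\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

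\title{Uniform Bounds for Coincidences of Division Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Division fields, Uniform boundedness, Modular curves}
\subjclass[2020]{Primary: 11G05, Secondary: 11F80, 11G18.}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ of degree at most $d$. We prove that if $K(E[n])\subseteq K(E[m])$, then every prime power dividing $n/\gcd(m,n)$ is at most $65(6d)^6$. Thus a division field determines its level up to a factor that is bounded in terms of $d$ alone. We also give uniform lower bounds for the relative degrees $[K(E[n]):K(E[m])]$. When $m\mid n$ and the two levels have the same prime factors, the bound is $c(d)(n/m)^2$, which is optimal up to the constant. The results are unconditional and cover curves with and without complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

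The oldest division fields are the ones that come from dividing the circle, and the first thing one learns about them is their degree.

\begin{theorem}[Gauss, Kronecker]
If $\zeta_n$ is a root of unity of order $n$, then $[\QQ(\zeta_n):\QQ]=\varphi(n)$.
\end{theorem}

It follows that a cyclotomic field very nearly remembers its level, and that it continues to do so after a base change of bounded degree. Indeed, if $[K:\QQ]\leq d$ and $m\mid n$, then
\begin{equation}\label{eq:cyclo}
[K(\zeta_n):K(\zeta_m)]\geq \frac{\varphi(n)}{d\,\varphi(m)}\geq \frac{\varphi(n/m)}{d},
\end{equation}
so the two fields can only agree when $n/m$ is bounded in terms of $d$.

Now replace the circle by an elliptic curve $E/K$, and let $K(E[n])$ be the field generated by the coordinates of the $n$-torsion points. Does this field remember $n$? The Weil pairing puts $\zeta_n$ inside $K(E[n])$, but we cannot simply appeal to \eqref{eq:cyclo}, because $K(E[m])$ may contain roots of unity that are not accounted for by $m$. This really happens. There are elliptic curves over $\QQ$ with $\QQ(E[2])=\QQ(E[4])$ \cite{RZB}, and others with $\QQ(E[3])=\QQ(E[6])$ \cite{BJ}.

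\begin{definition}
An elliptic curve $E/K$ has a {\bfseries coincidence} of level $(n,m)$ if $n\neq m$ and $K(E[n])=K(E[m])$.
\end{definition}

Coincidences over $\QQ$ were first studied systematically by Daniels and Lozano-Robledo. One of their results is the following.

\begin{theorem}{\rm \cite[Theorem 1.4]{DLR}}
If $E/\QQ$ is an elliptic curve, $p$ is a prime, $k\geq1$, and $\QQ(E[p^{k+1}])=\QQ(E[p^k])$, then $p^k=2$.
\end{theorem}

Yvon took up the problem over an arbitrary number field, asking when $K(E[m])=K(E[p^km])$ can hold. She obtained a number of necessary conditions, among them this one.

\begin{theorem}{\rm \cite{Yvon}}\label{thm:Yvon}
Suppose that $E/K$ has a coincidence of level $(n,m)$. Then every prime $p$ with $\ord_p(n)\neq\ord_p(m)$ divides $2\cdot\Delta_K\cdot N(\mathfrak f_E)$, where $\Delta_K$ is the discriminant of $K$ and $\mathfrak f_E$ is the conductor of $E$.
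\end{theorem}

The set of primes allowed by Theorem \ref{thm:Yvon} changes with the curve and with the field, and every prime is allowed for some curve. This leaves open whether there is a bound that works for all curves at once, as there is for rational torsion by the theorem of Merel \cite{Merel}. Our main result gives such a bound, and it depends on $K$ only through its degree.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree at most $d$, let $E/K$ be an elliptic curve, and let $m,n\geq1$. If $K(E[n])\subseteq K(E[m])$, then every prime power dividing $n/\gcd(m,n)$ is at most
\[
P(d)=65\,(6d)^6.
\]
In particular, the ratio $n/m$ takes only finitely many values as $(n,m)$ runs over the levels of all coincidences of all elliptic curves over all number fields of degree at most $d$.
\end{theorem}

No answer to Serre's uniformity question is needed, nor is any bound on the degrees of isogenies.

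Next we ask for an analog of the inequality \eqref{eq:cyclo} itself. Given $E/K$ and $m\mid n$, let $s$ be the number of primes that divide $n$ but not $m$, and put
\[
r=\prod_p \gcd(p-1,m),
\]
where $p$ runs over those of the $s$ primes at which $j(E)$ fails to be integral.

\begin{theorem}\label{thm:growth}
Let $K$ be a number field of degree at most $d$, let $E/K$ be an elliptic curve, and let $m\mid n$.
\begin{enumerate}
\item There is a constant $c(d)>0$, depending only on $d$, such that
\[
[K(E[n]):K(E[m])]\geq \frac{c(d)}{(7d)^{2s}\,r}\left(\frac nm\right)^2.
\]
In particular, $[K(E[n]):K(E[m])]\gg_{d,\varepsilon}(n/m)^{1-\varepsilon}$ for every $\varepsilon>0$.
\item If $K$ does not contain the Hilbert class field of an imaginary quadratic field, then the same bound holds with $r$ replaced by $1$ and $c(d)$ replaced by a constant $c(K)>0$ depending only on $K$.
\end{enumerate}
\end{theorem}

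The exponent $2$ cannot be raised, since $[K(E[n]):K(E[m])]\leq (n/m)^2$ whenever $E$ has complex multiplication defined over $K$.

Following Daniels and Rouse \cite{DR}, we say that $E/K$ has a {\it\bfseries near coincidence} of level $(n,m)$ if $m\mid n$ and $K(E[n])=K(E[m],\zeta_n)$. They proved that over $\QQ$ a near coincidence of level $(p^{k+1},p^k)$ with $k\geq1$ forces $p^k\in\{2,3\}$. Allen and Genao \cite{AG} bounded the primes $p$ for which a near coincidence of level $(p,1)$ can occur over a fixed number field. Theorem \ref{thm:growth} gives bounds for general levels.

\begin{corollary}\label{cor:near}
Suppose that $[K:\QQ]\leq d$ and that $E/K$ has a near coincidence of level $(n,m)$.
\begin{enumerate}
\item If $n$ is a prime power, or $m$ and $n$ have the same prime factors, or $j(E)$ is an algebraic integer, then $n/m$ is bounded in terms of $d$.
\item If $K$ does not contain the Hilbert class field of an imaginary quadratic field (for example, if $K$ has a real place), then $n/m$ is bounded in terms of $K$.
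\end{enumerate}
\end{corollary}

\begin{remark}
The bound in Theorem \ref{thm:main} has to grow at least like a power of $d$. If $E$ is $y^2=x^3-x$ and $K=\QQ(i,E[p])$, then $[K:\QQ]\leq 2p^2$ and $E/K$ has a coincidence of level $(p,1)$. We do not claim that the exponent $6$ is sharp. In Theorem \ref{thm:growth} our proof does not make the constants effective, and we have not been able to remove the factor $r$ from part (1).
\end{remark}

\subsection{Outline of the paper}
Both theorems come down to understanding the single step from level $m$ to level $pm$. After collecting the tools in Section \ref{sec:background}, we treat the case $p\mid m$ in Section \ref{sec:vertical} by means of wild ramification above $p$.

Section \ref{sec:horizontal} treats the case $p\nmid m$. Ramification still separates the two fields if $E$ has potentially good reduction somewhere above $p$. The case that Theorem \ref{thm:Yvon} leaves open, and the heart of the problem, is the one in which every place above $p$ is potentially multiplicative, since then $K(E[m])$ can be just as ramified at $p$ as $K(E[p])$ is. We deal with it by combining group theory with a formal immersion argument on $X_0(p)$ at the prime $p$ itself.

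In Section \ref{sec:composite} we handle the small primes and multiply the steps together.

\section{Background}\label{sec:background}

Throughout, $K$ is a number field of degree at most $d$, $G_K=\Gal(\overline K/K)$, and $E/K$ is an elliptic curve.

\subsection{Elliptic curves}
We write
\[
\bar\rho_{E,n}\colon G_K\to\GL_2(\ZZ/n\ZZ)\qquad\text{and}\qquad \rho_{E,p^\infty}\colon G_K\to\GL_2(\ZZ_p)
\]
for the representations on $E[n]$ and on the $p$-adic Tate module. The determinant of $\rho_{E,p^\infty}$ is the $p$-adic cyclotomic character $\chi_p$.

Let $v$ be a place of $\overline K$ above $p$, and let $K_v^{\rm ur}$ be the maximal unramified extension of the completion of $K$ at $v$. There is an extension $F_v/K_v^{\rm ur}$ over which $E$ either has good reduction or is a Tate curve, and whose degree divides $24$ and lies in $\{1,2,3,4,6\}$ if $p\geq5$ (see \cite[\S5.6]{Serre} and \cite[Chapter V]{Silverman}). We call $v$ {\it\bfseries ordinary}, {\it\bfseries supersingular} or {\it\bfseries multiplicative} according to the reduction of $E$ over $F_v$, and we call it {\it\bfseries good} in the first two cases. Thus $v$ is good exactly when $j(E)$ is integral at $v$.

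Let $I_v\subseteq G_K$ be the absolute Galois group of $F_v$, and let $W_v$ be its wild inertia subgroup, which is its unique Sylow pro-$p$ subgroup. Put $e_v=[F_v:\QQ_p^{\rm ur}]$. Then $e_v\leq24d$, and $e_v\leq 6d$ if $p\geq5$. The following facts are standard; see \cite[\S1 and \S5.6]{Serre}.

\begin{proposition}\label{prop:local}
Let $v$ be a place of $\overline K$ above $p$ and let $m$ be prime to $p$.
\begin{enumerate}
\item If $v$ is good, then $I_v$ acts trivially on $E[m]$. If $v$ is multiplicative, then every $\sigma\in I_v$ satisfies $(\sigma-1)^2=0$, and hence $\sigma^m=1$, on $E[m]$. In both cases $W_v$ acts trivially on $E[m]$.
\item The index of $\chi_p(I_v)$ in $\ZZ_p^\times$ divides $e_v$.
\item If $v$ is not supersingular, then the Tate module has a basis in which $I_v$ acts by $\mat{\chi_p}{*}{0}{1}$.
\end{enumerate}
\end{proposition}

In case (3) we let $M_v\subseteq E[p]$ be the line spanned by the first basis vector. Note that $I_v$ acts trivially on $E[p]/M_v$.

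For a fixed prime we will use two uniform open image theorems. The first is a case of the theorem of Cadoret and Tamagawa \cite{CT}; see also \cite{CP}.

\begin{theorem}\label{thm:CT}
For every prime $p$ and every $d$ there is an integer $k=k(p,d)\geq1$ such that $\rho_{E,p^\infty}(G_K)\supseteq I+p^kM_2(\ZZ_p)$ whenever $[K:\QQ]\leq d$ and $E/K$ does not have complex multiplication.
\end{theorem}

\begin{theorem}{\rm \cite[Corollary 1.5]{BC}}\label{thm:CM}
Suppose that $E$ has complex multiplication by an order $\OO$ in an imaginary quadratic field $L$. Then for every $n$ the group $\bar\rho_{E,n}(G_{KL})$ is a subgroup of $(\OO/n\OO)^\times$ whose index divides $|\OO^\times|\cdot[KL:L(j(E))]$. In particular, the index is at most $6d$.
\end{theorem}

\subsection{Isogeny characters}
If $C\subseteq E[p]$ is a $G_K$-stable line, then $G_K$ acts on $C$ through a character $\lambda\colon G_K\to\FF_p^\times$, and $\lambda^{12}$ is unramified away from $p$. Put
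\[
B(d)=(3^{12d}+1)^{2^d}.
\]

\begin{theorem}{\rm \cite[Theorem 1.2(b) and Section 2]{BD}}\label{thm:BD}
If $\lambda^{12}$ or $(\lambda/\chi_p)^{12}$ is everywhere unramified, then $p\leq B(d)$.
\end{theorem}

\begin{theorem}{\rm \cite[Theorem A]{Momose95}}\label{thm:Momose}
Suppose that $K$ does not contain the Hilbert class field of an imaginary quadratic field. If $p$ is large enough in terms of $K$, then either one of $\lambda^{12}$ and $(\lambda/\chi_p)^{12}$ is everywhere unramified, or $\lambda^{12}=\chi_p^6$.
\end{theorem}

In these statements $\chi_p$ is read modulo $p$. They are used only for Theorem \ref{thm:growth}, and in the following form.

\begin{corollary}\label{cor:lines}
Let $C\subseteq E[p]$ be a $G_K$-stable line, and suppose that no place above $p$ is supersingular.
\begin{enumerate}
\item If $p>B(d)$, then $C=M_v$ for some place $v$ above $p$.
\item If $K$ does not contain the Hilbert class field of an imaginary quadratic field, then $p$ is bounded in terms of $K$.
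\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $p>B(d)$. If $C\neq M_v$, then $C\simeq E[p]/M_v$, so $\lambda$ is trivial on $I_v$. The index of $I_v$ in the full inertia group divides $12$, so $\lambda^{12}$ is then unramified at $v$. By Theorem \ref{thm:BD} this cannot happen for every $v$ above $p$, which proves (1).

For (2), Theorems \ref{thm:BD} and \ref{thm:Momose} allow us to assume that $\lambda^{12}=\chi_p^6$. At a place with $C=M_v$ we have $\lambda=\chi_p$ on $I_v$, so $\chi_p^6$ is trivial modulo $p$ on $I_v$. Proposition \ref{prop:local}(2) then gives $p-1\leq 36d$.
\end{proof}

\subsection{Modular curves}
Let $J_0(p)$ be the Jacobian of $X_0(p)$, let $0$ and $\infty$ be the two cusps, and let $w_p$ be the Atkin--Lehner involution, which sends $(E,C)$ to $(E/C,E[p]/C)$. A cusp form $f=\sum a_n(f)q^n$ of weight $2$ on $\Gamma_0(p)$ gives a differential $\omega_f=f\,dq/q$ on $X_0(p)$, and hence on $J_0(p)$.

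Let $\mathcal S$ be the group of cusp forms with integer coefficients that lie in the complex span of the newforms $g$ with $L(g,1)\neq0$. These newforms have root number $+1$, so $w_p^*\omega_f=-\omega_f$ for $f\in\mathcal S$. The {\it\bfseries winding quotient} $J_e$ is the quotient of $J_0(p)$ whose differentials are spanned by the $\omega_f$ with $f\in\mathcal S$.

\begin{theorem}{\rm \cite{KL}, \cite{Merel}}\label{thm:winding}
The group $J_e(\QQ)$ is finite.
\end{theorem}

\begin{theorem}{\rm \cite[Proposition 1.9]{Parent}}\label{thm:Parent}
Let $D\geq3$ and let $p>65(2D)^6$ be a prime. Then the modular symbols $T_i\{0,\infty\}$, for $1\leq i\leq 2D$, are linearly independent in $H_1(X_0(p),{\rm cusps};\ZZ)\otimes\FF$ for every field $\FF$.
\end{theorem}

It matters for us that $\FF=\FF_p$ is allowed. The usual argument turns this into a statement about Fourier coefficients.

\begin{corollary}\label{cor:coefficients}
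Let $D\geq3$ and $p>65(2D)^6$. If $c_1,\dots,c_D\in\ZZ_p$ are not all divisible by $p$, then there is an $f\in\mathcal S$ with $\sum_{n\leq D}c_na_n(f)\not\equiv0\pmod p$.
\end{corollary}

\begin{proof}
We may assume that the $c_n$ are integers. Put $t=\sum c_nT_n$, and let $i$ be the largest index with $p\nmid c_i$. Since $T_2$ acts on the cusps as multiplication by $3$, the class $\gamma=(T_2-3)\{0,\infty\}$ lies in $H_1(X_0(p),\ZZ)$. Modulo $p$, the operator $t(T_2-3)$ is a combination of $T_1,\dots,T_{2i}$ in which $T_{2i}$ has coefficient $c_i$. By Theorem \ref{thm:Parent}, $t\gamma$ is not divisible by $p$, so there is a homomorphism $\phi\colon H_1(X_0(p),\ZZ)\to\ZZ$ with $p\nmid\phi(t\gamma)$.

By the duality between cusp forms and the Hecke algebra, $f=\sum_{n\geq1}\phi(T_n\gamma)q^n$ is a cusp form. If $g$ is a newform with $L(g,1)=0$, then $\int_\gamma\omega_g=0$, so the $g$-component of $\gamma$ vanishes and $g$ does not occur in $f$. Hence $f\in\mathcal S$, and $\sum c_na_n(f)=\phi(t\gamma)$.
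\end{proof}

\section{Primes that divide the level}\label{sec:vertical}

In this section $p>6d+1$, so that $e_v<p-1$ for every $v$ above $p$. Let
\[
\mathfrak h_v=\{X\in\End(E[p]) : \bar\rho_{E,p^2}(\sigma)=I+pX\text{ for some }\sigma\in W_v\}.
\]
This is an additive group. We first show that it is not too small, and then carry it up to an arbitrary level. This is the strategy that Daniels and Rouse use over $\QQ$ in the non-split Cartan case \cite[Section 3]{DR}.

\subsection{The case of level $p^2$}
The first lemma is a Newton polygon computation of the kind found in \cite[\S1.10]{Serre}. More precise results on supersingular ramification are proved in \cite{LR} and \cite{Smith}.

\begin{lemma}\label{lem:ss}
If $v$ is supersingular, then $|\bar\rho_{E,p}(I_v)|\geq p(p-1)/(6d)$ and $|\mathfrak h_v|\geq p^2$.
\end{lemma}

\begin{proof}
Write $F=F_v$ and $e=e_v$, and normalize the valuation so that $v(p)=1$. All points of $p$-power order lie in the formal group, and we identify such a point with its parameter. In the series $[p](T)=pT+\cdots$, the coefficient of $T^{p^2}$ is a unit and the earlier coefficients have valuation at least $1/e$. The points of $E[p]$ whose valuation is at least a given number form a subgroup, so the Newton polygon of $[p](T)$ can have a vertex between $1$ and $p^2$ only at $p$. Let $R\in E[p]$ be a nonzero point of least valuation. There are two possibilities:
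\begin{enumerate}
\item[(a)] every nonzero point of $E[p]$ has valuation $\dfrac1{p^2-1}$, or
\item[(b)] $v(R)=\dfrac{b}{e\,p(p-1)}$ for an integer $b$ with $0<b<e$.
\end{enumerate}
The degree $[F(R):F]$ is a multiple of the denominator of $e\,v(R)$, so in both cases it is at least $p(p-1)/e$. This proves the first claim.

Choose $Q$ with $pQ=R$. Since $v(R)<1/e$, the Newton polygon of $[p](T)-R$ is a single segment from $(0,v(R))$ to $(p^2,0)$, and so $v(Q)=v(R)/p^2$. As $e$ and $b$ are prime to $p$, the degree $[F(Q):F]$ is divisible by $p^2$ in case (a) and by $p^3$ in case (b). The same is therefore true of the order of $\bar\rho_{E,p^2}(W_v)$, which is the Sylow $p$-subgroup of $\bar\rho_{E,p^2}(I_v)$.

In case (b) we use that a $p$-subgroup of $\GL_2(\FF_p)$ has order at most $p$. In case (a) the group $W_v$ acts trivially on $E[p]$. Indeed, if $\sigma\in W_v$ and $x\in E[p]$ is nonzero, then the point $\sigma x-x\in E[p]$ has larger valuation than $x$, and so it is zero. Either way, the kernel of $\bar\rho_{E,p^2}(W_v)\to\bar\rho_{E,p}(W_v)$ has order at least $p^2$.
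\end{proof}

\begin{lemma}\label{lem:ord}
If $v$ is not supersingular, then $\mathfrak h_v$ contains an element $X_v$ of rank one whose kernel is different from $M_v$.
\end{lemma}

\begin{proof}
We use the basis of Proposition \ref{prop:local}(3). Since $e_v<p-1$, Proposition \ref{prop:local}(2) gives a $\sigma\in W_v$ with $\chi_p(\sigma)\not\equiv1\pmod{p^2}$ and a $\tau\in I_v$ with $\chi_p(\tau)\not\equiv1\pmod p$. Choose an integer $t\equiv\chi_p(\tau)\pmod p$. Modulo $p$, the element $\sigma$ acts by a matrix $\mat1y01$, and $\tau\sigma\tau^{-1}$ acts by $\mat1{ty}01$. So
\[
\sigma'=\tau\sigma\tau^{-1}\sigma^{-t}\in W_v
\]
acts trivially on $E[p]$, while $\chi_p(\sigma')=\chi_p(\sigma)^{1-t}\not\equiv1\pmod{p^2}$. Hence $\bar\rho_{E,p^2}(\sigma')=I+pX_v$ with $X_v=\mat x*00$ and $x\neq0$.
\end{proof}

\subsection{The case of general level}

\begin{proposition}\label{prop:vertical}
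Let $p\mid m$. If $p>6d+1$, then $[K(E[pm]):K(E[m])]\geq p$. If $p>B(d)$, then $[K(E[pm]):K(E[m])]\geq p^2$.
\end{proposition}

\begin{proof}
Write $m=p^am'$ with $a\geq1$ and $p\nmid m'$. An element of $\Gal(K(E[pm])/K(E[m]))$ acts on $E[p^{a+1}]$ as $I+p^aX$ for a unique $X\in\End(E[p])$. This identifies the Galois group with an additive subgroup $\mathfrak h\subseteq\End(E[p])$. Since $K(E[m])/K$ is Galois, $\mathfrak h$ is stable under conjugation by $G_K$.

We claim that $\mathfrak h_v\subseteq\mathfrak h$ for every $v$ above $p$. Suppose that $\sigma\in W_v$ and $\rho_{E,p^\infty}(\sigma)=I+pY$. As in \cite[Section 3.2]{DR}, the binomial theorem and the fact that $p$ is odd give
\[
\rho_{E,p^\infty}\big(\sigma^{p^{a-1}}\big)\equiv I+p^aY\pmod{p^{a+1}}.
\]
By Proposition \ref{prop:local}(1), $\sigma$ acts trivially on $E[m']$. So $\sigma^{p^{a-1}}$ fixes $K(E[m])$, and the claim follows. Lemmas \ref{lem:ss} and \ref{lem:ord} now show that $\mathfrak h\neq0$.

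Suppose that $|\mathfrak h|=p$. By Lemma \ref{lem:ss} no place above $p$ is supersingular, and by Lemma \ref{lem:ord} we have $\mathfrak h=\FF_pX_v$ for every $v$ above $p$. The common kernel of the elements of $\mathfrak h$ is then a $G_K$-stable line that differs from every $M_v$. By Corollary \ref{cor:lines}(1), $p\leq B(d)$.
\end{proof}

\section{Primes that do not divide the level}\label{sec:horizontal}

\subsection{Two lemmas from group theory}

\begin{lemma}\label{lem:closure}
Let $p\geq7$ and let $G\subseteq\GL_2(\FF_p)$ be a subgroup. Suppose that $g\in G$ has eigenvalues $t$ and $1$, where $t\in\FF_p^\times$ has order greater than $5$, and let $N$ be the normal closure of $g$ in $G$. Then one of the following holds:
\begin{enumerate}
\item $N$ contains $\SL_2(\FF_p)$;
\item $G$ stabilizes a line, and $N$ has a normal subgroup of order $p$;
\item $G$ permutes the two eigenlines of $g$.
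\end{enumerate}
\end{lemma}

\begin{proof}
We use the classification of subgroups of $\GL_2(\FF_p)$ in \cite[\S2]{Serre}. If $p$ divides $|G|$, then $G$ contains $\SL_2(\FF_p)$ or lies in a Borel subgroup. In the first case, $N$ contains the commutators of $g$ with $\SL_2(\FF_p)$. These are not all scalar, since $\PSL_2(\FF_p)$ has trivial centralizer in $\PGL_2(\FF_p)$. So $N\cap\SL_2(\FF_p)$ is a non-central normal subgroup of $\SL_2(\FF_p)$, and (1) holds. In the second case, $G$ contains the subgroup $U$ of order $p$ of the Borel subgroup. Conjugation by $g$ acts on $U$ through $t^{\pm1}\neq1$, so $U=[g,U]\subseteq N$, and (2) holds.

If $p$ does not divide $|G|$, then $G$ normalizes a Cartan subgroup, because $A_4$, $S_4$ and $A_5$ have no elements of order greater than $5$. The elements of the normalizer that lie outside the Cartan subgroup have trace zero. So $g$ lies in the Cartan subgroup, which must be the centralizer of $g$, and (3) holds.
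\end{proof}

\begin{lemma}\label{lem:unipotent}
Let $p\geq7$ be a prime not dividing $m$, and let $N\subseteq\GL_2(\ZZ/m\ZZ)$ be generated by elements $u$ with $(u-1)^2=0$. Then neither $\ZZ/p\ZZ$ nor $\PSL_2(\FF_p)$ is a composition factor of $N$.
\end{lemma}

\begin{proof}
For each prime power $\ell^k$ exactly dividing $m$, let $N_\ell$ be the image of $N$ in $\GL_2(\ZZ/\ell^k\ZZ)$. Since $N$ is a subdirect product of the $N_\ell$, every composition factor of $N$ is a composition factor of some $N_\ell$. The kernel of $N_\ell\to\GL_2(\FF_\ell)$ is an $\ell$-group. The image is generated by transvections, so it is trivial, of order $\ell$, or equal to $\SL_2(\FF_\ell)$. Hence the composition factors of $N_\ell$ are among $\ZZ/2\ZZ$, $\ZZ/3\ZZ$, $\ZZ/\ell\ZZ$ and $\PSL_2(\FF_\ell)$. As $\ell\neq p$, none of these has the same order as $\ZZ/p\ZZ$ or $\PSL_2(\FF_p)$.
\end{proof}

\subsection{Points of $X_0(p)$ that reduce to the cusps}
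The next proof follows the formal immersion method of Mazur \cite{Mazur} and Kamienny \cite{Kamienny}, which Momose \cite{Momose84} applied to split Cartan subgroups over $\QQ$. Here the conjugates of the point are allowed to meet both cusps. As in Siksek's relative symmetric Chabauty method \cite{Siksek}, the conclusion is then a symmetry of the point instead of a contradiction. Like Yap \cite{Yap}, we work with $p$-adic integrals on the Tate disc.

\begin{proposition}\label{prop:cusps}
Let $D\geq3$, let $L$ be a number field of degree at most $D$, and let $p>65(2D)^6$. Let $E/L$ be an elliptic curve for which every place above $p$ is multiplicative, and let $C\subseteq E[p]$ be a $G_L$-stable line. Then $j(E/C)$ and $j(E)$ are conjugate over $\QQ$.
\end{proposition}

\begin{proof}
For $f\in\mathcal S$, let $\Lambda_f\colon J_0(p)(\overline\QQ_p)\to\overline\QQ_p$ be the $p$-adic logarithm attached to $\omega_f$. It is a homomorphism that factors through $J_e$, so it vanishes on $J_0(p)(\QQ)$ by Theorem \ref{thm:winding}. Moreover, $\Lambda_f\circ w_p=-\Lambda_f$.

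For $q\in\overline\QQ_p$ with $0<|q|<1$, let $x(q)$ be the point $(\mathbb G_m/q^\ZZ,\mu_p)$ of $X_0(p)$. The cusp $\infty$ lies in the smooth locus of $X_0(p)$ over $\ZZ_p$, and $q$ is a formal parameter along it \cite{DeRa}. The Abel--Jacobi map based at $\infty$ therefore sends $\operatorname{Spf}\ZZ_p[[q]]$ into the formal group of the N\'eron model. Composing with the formal logarithm gives
\begin{equation}\label{eq:log}
\Lambda_f([x(q)-\infty])=\sum_{n\geq1}a_n(f)\frac{q^n}{n}.
\end{equation}
Since $[0-\infty]\in J_0(p)(\QQ)$, the value $\Lambda_f([w_px(q)-\infty])$ is the negative of \eqref{eq:log}.

Let $x=(E,C)\in X_0(p)(L)$. For every embedding $\iota\colon L\to\overline\QQ_p$, the curve $\iota E$ is isomorphic over $\overline\QQ_p$ to a Tate curve. Let $S^+$ be the set of $\iota$ for which $\iota C$ corresponds to $\mu_p$, and let $S^-$ be the set of the remaining embeddings. Then
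\[
\iota x=x(q_\iota)\quad\text{for }\iota\in S^+,\qquad \iota x=w_px(q_\iota)\quad\text{for }\iota\in S^-,
\]
where $q_\iota$ is the Tate parameter of $\iota E$ in the first case and of $\iota(E/C)$ in the second. The class $\sum_\iota[\iota x-\infty]$ lies in $J_0(p)(\QQ)$. So for every $f\in\mathcal S$,
\begin{equation}\label{eq:relation}
\sum_{n\geq1}a_n(f)\,b_n=0,\qquad\text{where}\qquad b_n=-\frac1n\Big(\sum_{\iota\in S^+}q_\iota^n-\sum_{\iota\in S^-}q_\iota^n\Big).
\end{equation}

Put $A^\pm(T)=\prod_{\iota\in S^\pm}(1-q_\iota T)$, so that $\sum b_nT^n=\log(A^+/A^-)$. Both $S^+$ and $S^-$ are stable under $\Gal(\overline\QQ_p/\QQ_p)$, and $\iota\mapsto q_\iota$ is equivariant. Hence $A^\pm\in1+pT\ZZ_p[T]$, and these polynomials have degree at most $D$.

Suppose that $A^+\neq A^-$. Then $A^+-A^-=p^k(c_1T+\dots+c_DT^D)$, where $k\geq1$ and the $c_n\in\ZZ_p$ are not all divisible by $p$. Since $p$ is odd and $A^-\equiv1\pmod p$,
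\[
\sum_{n\geq1}b_nT^n=\log\Big(1+\frac{A^+-A^-}{A^-}\Big)\equiv p^k(c_1T+\dots+c_DT^D)\pmod{p^{k+1}\ZZ_p[[T]]}.
\]
So \eqref{eq:relation} gives $\sum_{n\leq D}c_na_n(f)\equiv0\pmod p$ for every $f\in\mathcal S$, contradicting Corollary \ref{cor:coefficients}.

Therefore $A^+=A^-$. As the $q_\iota$ are nonzero, there are $\iota\in S^+$ and $\iota'\in S^-$ with $q_\iota=q_{\iota'}$. This says that $\iota(j(E))=\iota'(j(E/C))$.
\end{proof}

\begin{corollary}\label{cor:nosplit}
Let $p>P(d)$, and suppose that every place above $p$ is multiplicative for $E/K$. Then $G_K$ does not permute any pair of distinct lines in $E[p]$.
\end{corollary}

\begin{proof}
If it did, both lines would be stable over an extension $L/K$ of degree at most $2$. Let $\Sigma$ be the finite set of conjugates of $j(E)$ over $\QQ$. By Proposition \ref{prop:cusps} with $D=3d$, the curve $E$ has two distinct subgroups of order $p$ whose quotients have $j$-invariant in $\Sigma$. By conjugation, the same holds for every elliptic curve over $\overline\QQ$ with $j$-invariant in $\Sigma$.

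We can therefore build an infinite chain of $p$-isogenies between such curves in which the kernel of each isogeny differs from the kernel of the dual of the previous one. Every composite of consecutive isogenies in the chain has cyclic kernel. Since $\Sigma$ is finite, some curve in the chain has an endomorphism with nontrivial cyclic kernel, and so it has complex multiplication. Then $j(E)$ is an algebraic integer, contrary to our assumption on the places above $p$.
\end{proof}

\subsection{The degree of $K(E[pm])/K(E[m])$}

For $p\nmid m$, put $\delta=1$ if every place above $p$ is good, and $\delta=\gcd(p-1,m)$ otherwise.

\begin{proposition}\label{prop:horizontal}
Let $p\nmid m$ and let $h=[K(E[pm]):K(E[m])]$.
\begin{enumerate}
\item If $p>P(d)$, then $h\geq (p-1)/(6d)$.
\item If $p>B(2d)$, then $h\geq (p-1)^2/(36d^2\delta)$.
\item If $K$ does not contain the Hilbert class field of an imaginary quadratic field and $p$ is large enough in terms of $K$, then $h\geq(p-1)^2/(36d^2)$.
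\end{enumerate}
\end{proposition}

\begin{proof}
Since $B(2d)>P(d)$, we may assume throughout that $p>P(d)$. Let $G=\bar\rho_{E,p}(G_K)$ and $H=\bar\rho_{E,p}(G_{K(E[m])})$. Then $H$ is a normal subgroup of $G$ of order $h$. By Proposition \ref{prop:local}(1), $H$ contains $\bar\rho_{E,p}(I_v)$ for every good place $v$ above $p$. If one of these places is supersingular, then all three claims follow from Lemma \ref{lem:ss}. From now on we assume that none is.

For each $v$ above $p$, use Proposition \ref{prop:local}(2) to choose $\sigma_v\in I_v$ such that $t_v=\chi_p(\sigma_v)\bmod p$ has order at least $(p-1)/(6d)$. This order is greater than $5$. The element $g_v=\bar\rho_{E,p}(\sigma_v)$ has eigenvalues $t_v$ and $1$, and $M_v$ is its $t_v$-eigenline. Put $g'_v=g_v$ if $v$ is good, and $g'_v=g_v^m$ if $v$ is multiplicative. By Proposition \ref{prop:local}(1),
\begin{equation}\label{eq:element}
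g_v'\in H,\quad\text{and the order of $g_v'$ is prime to $p$ and at least }\frac{p-1}{6d\delta}.
\end{equation}
Fix a place $v$ above $p$, taking it to be good if there is a good one. Let $N$ be the normal closure of $g_v$ in $G$. We go through the alternatives of Lemma \ref{lem:closure}.

\medskip
Case I: Alternative (1) or (2) holds.

Then $N$ has a composition factor $Z$, where $Z=\PSL_2(\FF_p)$ under (1) and $Z=\ZZ/p\ZZ$ under (2). We claim that $|Z|$ divides $h$. If $v$ is good, this is clear, since $N\subseteq H$. If $v$ is multiplicative, let $\widetilde N$ be the normal closure of $\sigma_v$ in $\Gal(K(E[pm])/K)$. It maps onto $N$, so it has $Z$ as a composition factor. By Proposition \ref{prop:local}(1) and Lemma \ref{lem:unipotent}, its image in $\Gal(K(E[m])/K)$ does not. So $Z$ is a composition factor of $\widetilde N\cap\Gal(K(E[pm])/K(E[m]))$, and the claim follows.

In particular $p\mid h$. Together with \eqref{eq:element} this gives $h\geq\max\{p,\ p(p-1)/(6d\delta)\}$, which proves parts (1) and (2). In part (3), Corollary \ref{cor:lines}(2) rules out a stable line, so $Z=\PSL_2(\FF_p)$ and $h\geq p(p^2-1)/2$.

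\medskip
Case II: $G$ permutes the eigenlines $C_1=M_v$ and $C_2$ of $g_v$.

By Corollary \ref{cor:nosplit} there is a good place above $p$, so $v$ is good. In a basis adapted to $C_1$ and $C_2$ we have $g_v=\diag(t_v,1)\in H$, which proves part (1).

If some element of $G$ interchanges $C_1$ and $C_2$, then the normal subgroup $H$ also contains $\diag(1,t_v)$, and so $h\geq(p-1)^2/(36d^2)$. By Corollary \ref{cor:lines}(2), this is always what happens in part (3).

Otherwise $C_2$ is $G_K$-stable, and only part (2) remains. Corollary \ref{cor:lines}(1) gives a place $w$ above $p$ with $M_w=C_2$. Then $g_w=\diag(1,t_w)$. The cyclic groups generated by $g_v$ and $g_w'$ commute and meet trivially, so $h\geq(p-1)^2/(36d^2\delta)$ by \eqref{eq:element}.
\end{proof}

\section{Division fields of composite level}\label{sec:composite}

\subsection{The small primes}
The two lemmas below hold for every prime. The first is explicit and is the one we use for Theorem \ref{thm:main}.

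\begin{lemma}\label{lem:explicit}
Let $p$ be a prime, let $v$ be a place above $p$, and let $k\geq1$. If $K(E[p^km])=K(E[m])$, then $p^k$ divides $2pe_v$.
\end{lemma}

\begin{proof}
Write $m=p^am'$ with $a\geq0$ and $p\nmid m'$. The group $\chi_p(W_v)$ is the pro-$p$ part of $\chi_p(I_v)$, so by Proposition \ref{prop:local}(2) there is a $\sigma\in W_v$ with $\chi_p(\sigma)=(1+2p)^{e_v}$. It acts trivially on $E[m']$. An element of $p$-power order in $\GL_2(\ZZ/p^a\ZZ)$ has order dividing $p^a$, so $\sigma^{p^a}$ fixes $K(E[m])$. By the Weil pairing and our hypothesis, $\sigma^{p^a}$ fixes $\zeta_{p^{a+k}}$. Hence
\[
a+k\leq\ord_p\big((1+2p)^{e_vp^a}-1\big)=a+\ord_p(2pe_v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
For every prime $p$ there is a constant $c(p,d)>0$ such that, for all $m\geq1$ and $b\geq0$,
\[
[K(E[p^bm]):K(E[m])]\geq c(p,d)\,p^{2b}.
\]
\end{lemma}

\begin{proof}
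Write $m=p^am'$ with $a\geq0$ and $p\nmid m'$. Suppose first that $E$ has complex multiplication by $\OO$. The kernel of $(\OO/p^bm\OO)^\times\to(\OO/m\OO)^\times$ has order at least $p^{2b-2}$. By Theorem \ref{thm:CM}, the image of Galois meets it in a subgroup of index at most $6d$, and this proves the lemma for $E$.

Now suppose that $E$ does not have complex multiplication. Let $k=k(p,d)$ be as in Theorem \ref{thm:CT}, and put $\Gamma=I+p^kM_2(\ZZ_p)$. Let $S$ be a Sylow pro-$p$ subgroup of $G_K$. Since $\Gamma$ is a normal pro-$p$ subgroup of $\rho_{E,p^\infty}(G_K)$, we have $\Gamma\subseteq\rho_{E,p^\infty}(S)$. For a prime $\ell\neq p$, a $p$-subgroup of $\GL_2(\ZZ/\ell^i\ZZ)$ embeds in $\GL_2(\FF_\ell)$ and is monomial over $\overline\FF_\ell$, so it has an abelian subgroup of index at most $2$. It follows that the second closed derived subgroup $S''$ acts trivially on $E[m']$. On the other hand, $\rho_{E,p^\infty}(S'')\supseteq\Gamma''$.

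Write $u(x)=\mat1x01$ and $l(y)=\mat10y1$. Taking commutators with $\diag(1+p^k,1)$ shows that $\Gamma'$ contains $u(x)$ and $l(y)$ for all $x,y\in p^{2k}\ZZ_p$. With $z=1+xy$ we have
\[
u(x)\,l(y)=\begin{pmatrix}z&x\\y&1\end{pmatrix}=l(y/z)\,\diag(z,z^{-1})\,u(x/z),
\]
so $\Gamma'$ also contains $\diag(z,z^{-1})$ for $z=1+p^{4k}$. Taking commutators with this element shows that $\Gamma''$ contains $u(x)$ and $l(y)$ for all $x,y\in p^{6k+1}\ZZ_p$.

So the matrices $u(x)l(y)$ with $x,y\in p^{a+6k+1}\ZZ_p$ are the images of elements of $G_K$ that fix $K(E[m])$. They fall into at least $p^{2(b-6k-1)}$ classes modulo $p^{a+b}$, which completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $K(E[n])\subseteq K(E[m])$, and let $p^k>1$ divide $n/\gcd(m,n)$. Then $p^km$ divides $\operatorname{lcm}(m,n)$, so $K(E[p^km])=K(E[m])$, and in particular $K(E[pm])=K(E[m])$. We get $p\leq P(d)$ from Proposition \ref{prop:vertical} if $p\mid m$, and from Proposition \ref{prop:horizontal}(1) if $p\nmid m$. This settles the case $k=1$. If $k\geq2$, then Lemma \ref{lem:explicit} gives $p^{k-1}\leq2e_v\leq48d$, and so $p^k\leq(48d)^2\leq P(d)$.

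For a coincidence we can apply this in both directions, which bounds the numerator and the denominator of $n/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For part (1), call a prime large if it exceeds $B(2d)$, and small otherwise. We pass from level $m$ to level $n$ in three stages, and multiply the degrees.

First we multiply the level by the large primes that divide $n$ but not $m$, one at a time and in decreasing order. When we reach $p$, the current level $m_1$ is $m$ times a product of primes greater than $p$, so $\gcd(p-1,m_1)=\gcd(p-1,m)$. By Proposition \ref{prop:horizontal}(2), the step has degree at least
\[
\frac{(p-1)^2}{36d^2\delta}\geq\frac{p^2}{(7d)^2\,\delta}.
\]
There are at most $s$ such steps, and the product of their factors $\delta$ divides $r$.

Second, we multiply by the remaining large prime factors of $n/m$, one at a time and with multiplicity. Each of them already divides the level, so each step has degree at least $p^2$ by Proposition \ref{prop:vertical}.

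Third, for each small prime $p$ we multiply by the full power $p^b$ dividing $n/m$. By Lemma \ref{lem:small} this step has degree at least $c(p,d)p^{2b}$. Altogether we obtain the stated inequality, with $c(d)=\prod_{p\leq B(2d)}c(p,d)$.

For the last sentence of (1), note that $r\leq n/m$, and that $n/m\geq s!$, so that $(7d)^{2s}\ll_{d,\varepsilon}(n/m)^\varepsilon$. Part (2) is proved in the same way, using Proposition \ref{prop:horizontal}(3) in the first stage and letting the threshold for a large prime depend on $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:near}]
Since $\zeta_m\in K(E[m])$, a near coincidence gives
\[
[K(E[n]):K(E[m])]\leq[\QQ(\zeta_n):\QQ(\zeta_m)]\leq n/m.
\]
Each hypothesis in (1) implies that $r=1$. So Theorem \ref{thm:growth}(1) gives $n/m\leq(7d)^{2s}/c(d)$. As $n/m\geq s!$, this bounds $s$, and hence $n/m$, in terms of $d$. Part (2) follows in the same way from Theorem \ref{thm:growth}(2).
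\end{proof}

\end{document}
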